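\documentclass[prl,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\EOF}{\mathrm{EOF}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Av}{\mathbb{E}}
\begin{document}
\title{Entanglement of Formation for Gaussian States across All Cuts at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every pure-state decomposition of a multimode Gaussian state is shown to be
dominated by a single Gaussian decomposition, whose entanglement is no larger
across all bipartitions simultaneously. Earlier results treat one bipartition
at a time. The proof combines a balance condition, which singles out a pure
Gaussian state, with a flow towards that state which does not depend on the
bipartition. The result gives the multipartite entanglement of formation (EOF)
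of every Gaussian state, and we prove that this EOF is additive with any
finite-energy partner, Gaussian or not. We also obtain an entropic
strengthening of the Ivan--Simon conjecture, a common Gaussian optimiser for
all Gaussian channels, and sharp entropic uncertainty relations for any number
of quadratures.
\end{abstract}
\maketitle

A pure state $\varphi$ of a composite system has an entanglement entropy
$E_C(\varphi)$ for each cut $C$ of the system into two parts, namely the von
Neumann entropy of either part. Given cuts $C_1,\dots,C_J$ and a function $h$
that combines their entropies, the entanglement of formation of a mixed state
is
\begin{equation}
\EOF_h(\rho)=\inf\Big\{\int h\big(E_{C_1}(\varphi),\dots,E_{C_J}(\varphi)\big)
\,d\mu \;\Big|\; \rho=\int|\varphi\rangle\langle\varphi|\,d\mu\Big\},
\label{roof}
\end{equation}
where $\mu$ runs over ensembles (probability measures) of pure states. One cut,
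with $h(E)=E$, gives the usual EOF~\cite{bdsw}. Half the sum of the
single-party entropies gives a standard multipartite EOF~\cite{szalay}. In the
multipartite problem the same ensemble has to serve every cut.

A Gaussian state $\rho_V$ with covariance matrix $V$ has natural candidate
ensembles. If $\gamma\le V$ is the covariance matrix of a pure Gaussian state
$\psi_\gamma$, then $\rho_V$ is a mixture of displaced copies of $\psi_\gamma$,
all equally entangled~\cite{wolf}. Giedke {\em et al.} proved that such an
ensemble is optimal for symmetric two-mode states~\cite{giedke}. Ivan and Simon
reduced the general two-mode case to a conjecture about a generalised
Einstein--Podolsky--Rosen (EPR) correlation~\cite{ivan}; see also
Ref.~\cite{marian}. Adesso recently proved that conjecture, along with
additivity~\cite{adesso}. Gao and Adesso then established Gaussian optimality
and additivity for any number of modes~\cite{ga}, and for R\'enyi orders above
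one~\cite{ga2}.

All these theorems concern one fixed cut, and the optimal $\gamma$ changes with
the cut. They therefore do not determine (\ref{roof}). For instance, some
three-mode Gaussian states are separable across each of the three cuts without
being fully separable~\cite{three}. Onoe {\em et al.} studied the multipartite
EOF with the ensembles restricted to be Gaussian~\cite{onoe}, which gives an
upper bound. De Palma and Trevisan bounded weighted sums of subsystem entropies
in terms of the entropy of the whole system~\cite{dpt}, but that bound does not
give the minimum at a prescribed covariance matrix.

In this Letter we show that $\gamma$ can be chosen independently of the cut.
For any ensemble $\mu$ whose average has covariance matrix $V$, there is one
pure $\gamma\le V$ with
\begin{equation}
E_C(\psi_\gamma)\le\int E_C(\varphi)\,d\mu\qquad\hbox{for every cut }C .
\label{main}
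\end{equation}
Here a cut is any division of the modes into two groups {\em after an arbitrary
Gaussian unitary}, so the subsystems belonging to different cuts need not
commute. We first attach a quadratic operator to each cut and select $\gamma$
by a balance condition on these operators. We then construct a flow that
carries any state to $\psi_\gamma$, and bound the rate of change of each $E_C$
by the corresponding operator. The results of Refs.~\cite{adesso,ga,ga2} are
not assumed; ideas shared with them are credited where they occur.

\medskip\noindent
{\em Canonical Form for a Cut}\,:
Consider $n$ modes with quadratures $R=(x_1,p_1,\dots,x_n,p_n)^T$. The vacuum
has covariance matrix $I/2$, logarithms are natural, and {\em all states are
assumed to have finite mean photon number}. Put $g(t)=(t+1)\ln(t+1)-t\ln t$.
The entropy of finitely many modes $a_i$ is at most
$\sum_i g(\langle a_i^\dagger a_i\rangle)$, and it is continuous on sets of
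bounded mean photon number~\cite{wehrl}. The pure covariance matrices below a
given $V$ form a compact set, which is nonempty by Williamson's theorem. For a
real matrix $H\ge0$ we write $\hat H=R^THR$, so that
$\langle\hat H\rangle=\tr HV$ in a zero-mean state.

Fix a zero-mean pure Gaussian state $\psi=\psi_\gamma$. It is the vacuum of
canonical annihilation operators $e_1,\dots,e_n$, which are linear in $R$ and
unique up to unitary mixing. A Hermitian quadratic form $O$ in $R$ is the sum
of a constant, of terms $e_i^\dagger e_j$, and of terms $e_ie_j$ and
$e_i^\dagger e_j^\dagger$. We denote the last group by $O^{\pair}$.

Given a cut $C$, Gaussian unitaries on its two sides bring $\psi$ to a product
of two-mode-squeezed vacua $\Psi_r$ and unpaired vacua~\cite{botero}. Let
$a,b$ be the modes of one such pair, with $r>0$ and $q=\tanh r$. Its
entanglement is $E_r=g(\sinh^2r)$, and it is annihilated by
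\begin{equation}
e=(a-q\,b^\dagger)\cosh r,\qquad e'=(b-q\,a^\dagger)\cosh r .
\label{ee}
\end{equation}
These operators and the unpaired modes form one admissible choice of the
$e_i$. Define
\begin{equation}
Q_C=\sum_{\rm pairs}g'(\sinh^2r)\,(a^\dagger a)^{\pair}
   =\sum_{\rm pairs}\kappa(q)\,(ee'+e^\dagger e'^\dagger),
\qquad \kappa(t)=\frac{2t\ln t}{t^2-1}.
\label{Q}
\end{equation}
The second form follows from $a=e\cosh r+e'^\dagger\sinh r$. Since
$\kappa(\exp(-u))=u/\sinh u$, the function $\kappa$ increases on $[0,1]$ from
$\kappa(0)=0$ to $\kappa(1)=1$.

We call $\psi$ {\em balanced} for cuts $C_j$, weights $\lambda_j\ge0$ and a
matrix $H\ge0$ if
\begin{equation}
\hat H^{\pair}+\sum_j\lambda_jQ_{C_j}=0 .
\label{bal}
\end{equation}
Balanced states are produced by a finite-dimensional minimisation with a
logarithmic barrier.

\medskip\noindent
{\em Proposition} 1\,: Let $V$ be a covariance matrix, $\epsilon>0$, and
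$V_\epsilon=V+\epsilon I$. Let $\Theta$ be continuously differentiable and
nondecreasing in each of its $J$ arguments. Then
\begin{equation}
\Theta\big(E_{C_1}(\psi_\gamma),\dots,E_{C_J}(\psi_\gamma)\big)
-\epsilon\ln\det(V_\epsilon-\gamma)
\label{barrier}
\end{equation}
attains its minimum over pure $\gamma<V_\epsilon$. At a minimiser,
$\psi_\gamma$ is balanced for $\lambda_j=\partial_j\Theta$ and
$H=\epsilon(V_\epsilon-\gamma)^{-1}$, and $\tr H(V-\gamma)\le2n\epsilon$.

\medskip\noindent
{\em Proof}\,: The pure $\gamma\le V_\epsilon$ form a compact set, some of them
satisfy the strict inequality, and (\ref{barrier}) tends to $+\infty$ as
$V_\epsilon-\gamma$ becomes singular. So a minimiser exists. It obeys
$\tr H(V-\gamma)\le\tr H(V_\epsilon-\gamma)=2n\epsilon$.

Write the left side of (\ref{bal}) as $B+B^\dagger$, with $B$ a combination of
the $e_ie_j$, and consider the pure Gaussian states
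$\psi_t=\exp[t(B^\dagger-B)]\psi$. In them
$\langle e_i^\dagger e_j\rangle_t=O(t^2)$. Hence
$\langle O\rangle_t=\langle O\rangle_0+\langle O^{\pair}\rangle_t+O(t^2)$ for
every quadratic form $O$.

Now use $E_C(\psi_t)\le\sum g(\langle a^\dagger a\rangle_t)$, where the sum is
over the modes on one side of the canonical form. This is an equality at
$t=0$, and an unpaired mode contributes $g(O(t^2))=o(t)$. Thus
$E_C(\psi_t)\le E_C(\psi)+\langle Q_C\rangle_t+o(t)$. Since $\Theta$ is
nondecreasing, the change in (\ref{barrier}) is at most
\[
\langle B+B^\dagger\rangle_t+o(t)=2t\,\|B^\dagger\psi\|^2+o(t).
\]
This is negative for small $t<0$ unless $B=0$. \hfill$\square$

\medskip\noindent
{\em A Flow Common to All Cuts}\,:
We shall show that a balanced state minimises
$\sum_j\lambda_jE_{C_j}+\langle\hat H\rangle$ over all pure states. To obtain
additivity at the same time, we adjoin finitely many (possibly no) spectator
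modes. A cut $C$ of the $n$ active modes and a cut $C'$ of the spectators
combine into a cut $CC'$ of the whole system.

Let $N=\sum_ie_i^\dagger e_i$. Let $\cP_M$ be the finite-dimensional space on
which $N$ plus the spectator photon number is at most $M$. It is invariant
under $N$ and the $e_i$. Its vectors have the form $\varphi=f(e^\dagger)\psi$,
where $f$ is a polynomial whose coefficients are spectator vectors. For
$0\le\eta\le1$ and $z\in\mathbb C^n$ put
\begin{equation}
\varphi_{\eta,z}=f\big(\sqrt\eta\,e^\dagger+\sqrt{1-\eta}\,z\big)\psi\in\cP_M ,
\label{flow}
\end{equation}
and let $\Av$ denote the average over $z$ with density
$\pi^{-n}\exp(-|z|^2)$. The end points are $\varphi_{1,z}=\varphi$ and
$\varphi_{0,z}=\psi\otimes f(z)$. By orthogonality of monomials,
$\Av|f(z)\rangle\langle f(z)|$ is the spectator marginal of $\varphi$.

Physically, (\ref{flow}) describes damping of the modes $e_i$ with heterodyne
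detection of the lost light~\cite{wm}. We use it in the way heat flow is used
to prove Brascamp--Lieb inequalities~\cite{cll}.

Let $F$ be a smooth real function on $\cP_M$ whose first two derivatives are
polynomially bounded. With $w$ complex and $t$ real, define
\begin{equation}
\cD F(\varphi)=\sum_i\partial_w\partial_{\bar w}F(\varphi+we_i\varphi)\Big|_{w=0}
-\frac12\,\partial_tF(\varphi+tN\varphi)\Big|_{t=0}.
\label{D}
\end{equation}
This is unchanged by unitary mixing of the $e_i$, so {\em it may be evaluated
in the canonical form of any cut}. Differentiating (\ref{flow}) for $0<\eta<1$
gives
\[
\partial_{z_i}\varphi_{\eta,z}=\sqrt{\frac{1-\eta}{\eta}}\,e_i\varphi_{\eta,z},
\qquad
\partial_\eta\varphi_{\eta,z}=\frac{N\varphi_{\eta,z}}{2\eta}
-\frac{z\cdot\partial_z\varphi_{\eta,z}}{2(1-\eta)} .
\]
Under $\Av$, integration by parts replaces
$z\cdot\partial_z+\bar z\cdot\partial_{\bar z}$ by
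$2\,\partial_z\cdot\partial_{\bar z}$. Since $\varphi_{\eta,z}$ is holomorphic
in $z$, we get
$\partial_\eta\Av F(\varphi_{\eta,z})=-\eta^{-1}\Av\,\cD F(\varphi_{\eta,z})$.
That is,
\begin{equation}
F(\varphi)-\Av F(\varphi_{\eta_0,z})
=-\int_{\eta_0}^1\frac{d\eta}{\eta}\;\Av\,\cD F(\varphi_{\eta,z}),
\qquad 0<\eta_0<1 .
\label{dynkin}
\end{equation}

We extend the entanglement to unnormalised vectors by
$E(\varphi)=\|\varphi\|^2E(\varphi/\|\varphi\|)$ and $E(0)=0$. It is not
smooth, but it is an integral of smooth functions. If $X$ is the coefficient
matrix of $\varphi$ across the cut, then
\begin{equation}
E(\varphi)=\int_0^\infty L_s(\varphi)\,ds,\qquad
L_s(\varphi)=\ln\det\Big(1+\frac{XX^\dagger}{s}\Big)
-\ln\Big(1+\frac{\|\varphi\|^2}{s}\Big)\ge0 .
\label{L}
\end{equation}
This follows from $\int_0^T\ln(1+y/s)\,ds=y\ln T+y-y\ln y+O(y^2/T)$. For fixed
$s$, the function $L_s$ is smooth with bounded first and second derivatives.
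We define $\cD E=\int_0^\infty\cD L_s\,ds$.

For a unit vector, let $\langle\cdot\rangle_c$ denote the connected
expectation, $\langle e_ie_j\rangle_c=\langle e_ie_j\rangle-\langle
e_i\rangle\langle e_j\rangle$, and likewise for $e_i^\dagger e_j^\dagger$,
extended linearly.

\medskip\noindent
{\em Proposition} 2\,: The function $\cD E_{CC'}$ is well defined on $\cP_M$
and homogeneous of degree two, and (\ref{dynkin}) holds for $F=E_{CC'}$. For
every unit vector in $\cP_M$ and every $H\ge0$,
\begin{equation}
\cD E_{CC'}\le-\langle Q_C\rangle_c\,,\qquad
\cD\langle\hat H\rangle\le-\langle\hat H^{\pair}\rangle_c\,.
\label{key}
\end{equation}

\noindent
{\em Note}\,: Second variations along the operators (\ref{ee}), reduced to
forms indexed by two Schmidt coefficients, appear in Adesso's proof of his
many-pair inequality~\cite{adesso}. There the cut is fixed and an EPR
Hamiltonian is matched to it. The first bound in (\ref{key}) involves no
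Hamiltonian, and its right side contains only pair terms. This is what allows
the contributions of different cuts to cancel.

\medskip\noindent
{\em Proof}\,: (i) {\em Components.} Let $\varphi=\sum_kc_k\,u_k\otimes v_k$ be
the Schmidt decomposition across $CC'$ of a nonzero vector in $\cP_M$. Extend
the $u_k$ and $v_k$ to orthonormal bases with a common index set, putting
$c_k=0$ on the added vectors. This is always possible after adjoining an idle
infinite-dimensional factor to each side. For any vector $\chi$ write
$\chi_{kl}=\langle u_k\otimes v_l|\chi\rangle$.

Fix one pair $a,b$ of the canonical form of $\psi$ for the cut $C$. An unpaired
mode is covered by setting $q=0$ and replacing its absent partner by the zero
operator. Put
\[
\alpha_{kl}=\langle u_k|a|u_l\rangle,\qquad
\beta_{kl}=\langle v_l|b^\dagger|v_k\rangle,\qquad
\omega^\pm_{kl}=\frac{\cosh r}{\sqrt2}\,(\alpha_{kl}\pm\beta_{kl}).
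\]
Schmidt vectors with a nonzero coefficient have finite energy, so these numbers
are defined whenever $c_k+c_l>0$. Entries with $c_k=c_l=0$ contribute nothing
below and are omitted. We have
\[
(a\varphi)_{kl}=c_l\alpha_{kl},\quad (b^\dagger\varphi)_{kl}=c_k\beta_{kl},\quad
\overline{(a^\dagger\varphi)_{lk}}=c_k\alpha_{kl},\quad
\overline{(b\varphi)_{lk}}=c_l\beta_{kl},
\]
and therefore
\begin{align}
\tfrac1{\sqrt2}\big[(e\varphi)_{kl}\pm\overline{(e'\varphi)_{lk}}\,\big]
&=\omega^\pm_{kl}\,(c_l\mp qc_k),\label{c1}\\
\tfrac1{\sqrt2}\big[(e'^\dagger\varphi)_{kl}\pm
\overline{(e^\dagger\varphi)_{lk}}\,\big]
&=\pm\,\omega^\pm_{kl}\,(c_k\mp qc_l).\label{c2}
\end{align}
Define
\[
T^\pm_{kl}=|\omega^\pm_{kl}|^2\,(c_l\mp qc_k)(c_k\mp qc_l).
\]
Take the real inner product of (\ref{c1}) with (\ref{c2}) and use $[e,e']=0$.
Together with the Cauchy--Schwarz inequality this gives
\begin{equation}
2\re\langle\varphi|ee'|\varphi\rangle=\sum_{k,l}(T^+_{kl}-T^-_{kl}),
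\qquad \sum_{k,l,\pm}|T^\pm_{kl}|\le(M+2)\|\varphi\|^2 .
\label{T}
\end{equation}

(ii) {\em Evaluation of $\cD E$.} Let $\ell_s$ be the determinant term in
(\ref{L}). Direct differentiation at $w=0$ and $t=0$ gives
\[
\partial_w\partial_{\bar w}\ell_s(\varphi+w\chi)
=\sum_{k,l}\frac{s\,|\chi_{kl}|^2}{(s+c_k^2)(s+c_l^2)},\qquad
\tfrac12\,\partial_t\ell_s(\varphi+t\chi)=\re\langle\chi|\tilde\varphi\rangle,
\]
where $\tilde\varphi=\sum_k\tilde c_k\,u_k\otimes v_k$ and
$\tilde c_k=c_k/(s+c_k^2)$. As $\tilde c_k\le c_k/s$, the vector
$\tilde\varphi$ has finite energy. Hence $\langle N\varphi|\tilde\varphi\rangle
=\sum_i\langle e_i\varphi|e_i\tilde\varphi\rangle$. Moreover (\ref{c1}) holds
for $\tilde\varphi$, with $\tilde c$ in place of $c$ and the same
$\omega^\pm$. Our pair thus contributes to $\cD\ell_s$ the amount
\[
\sum_{k,l,\pm}|\omega^\pm_{kl}|^2(c_l\mp qc_k)
\left[\frac{s\,(c_l\mp qc_k)}{(s+c_k^2)(s+c_l^2)}-(\tilde c_l\mp q\tilde c_k)\right]
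=-\sum_{k,l,\pm}T^\pm_{kl}\,\frac{c_kc_l}{(s+c_k^2)(s+c_l^2)} .
\]
The integral of the last fraction over $s$ is $\kappa(t_{kl})\in[0,1]$, where
$t_{kl}=\min(c_k,c_l)/\max(c_k,c_l)$. The second term of $L_s$ contributes
$\sum_i|\langle\varphi|e_i|\varphi\rangle|^2/(s+\|\varphi\|^2)^2$ to
$\cD L_s$. So the share of our pair in $\cD E_{CC'}$ is
\begin{equation}
d=-\sum_{k,l,\pm}T^\pm_{kl}\,\kappa(t_{kl})
+\frac{|\langle\varphi|e|\varphi\rangle|^2+|\langle\varphi|e'|\varphi\rangle|^2}
{\|\varphi\|^2},
\label{d}
\end{equation}
which is homogeneous of degree two. By (\ref{T}),
$\int_0^\infty|\cD L_s(\varphi)|\,ds\le{\rm const}\cdot\|\varphi\|^2$ on
$\cP_M$. Fubini's theorem then carries (\ref{dynkin}) from the $L_s$ to
$E_{CC'}$.

(iii) {\em The sign.} Let $\|\varphi\|=1$, and put
$m_\pm=(\langle e\rangle\pm\overline{\langle e'\rangle})/\sqrt2$. Then
$|m_+|^2+|m_-|^2=|\langle e\rangle|^2+|\langle e'\rangle|^2$ and
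$|m_+|^2-|m_-|^2=2\re(\langle e\rangle\langle e'\rangle)$. Equations (\ref{T})
and (\ref{d}) give
\begin{equation}
d+2\kappa(q)\re\langle ee'\rangle_c
=-\sum_{k,l,\pm}T^\pm_{kl}\,[\kappa(t_{kl})\mp\kappa(q)]
+\sum_\pm[1\mp\kappa(q)]\,|m_\pm|^2 .
\label{sign}
\end{equation}
Every term $T^\pm_{kl}[\kappa(t_{kl})\mp\kappa(q)]$ is nonnegative. For the
lower sign both factors are nonnegative. For the upper sign, $T^+_{kl}$ is a
nonnegative multiple of $(t_{kl}-q)(1-qt_{kl})$, which has the same sign as
$\kappa(t_{kl})-\kappa(q)$.

The diagonal terms, for which $\kappa(t_{kk})=1$, already outweigh the last sum
in (\ref{sign}). Indeed (\ref{c1}) gives
$m_\pm=(1\mp q)\sum_kc_k^2\,\omega^\pm_{kk}$, and since $\sum_kc_k^2=1$ it
follows that $|m_\pm|^2\le\sum_kT^\pm_{kk}$. Hence (\ref{sign}) is at most
zero. Summing over the pairs and the unpaired modes proves the first bound in
(\ref{key}).

(iv) {\em The Hamiltonian.} For $F(\varphi)=\langle\varphi|O|\varphi\rangle$,
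definition (\ref{D}) gives
$\cD F=\langle\sum_ie_i^\dagger Oe_i-\frac12(NO+ON)\rangle$. This vanishes for
constant $O$ and equals $-\langle O\rangle$ for normally ordered quadratic $O$.
Since $H\ge0$, the operator $\hat H$ is a sum of squares $(A+A^\dagger)^2$ with
$A$ linear in the $e_i$. For each square,
\[
-\cD\langle(A+A^\dagger)^2\rangle
=2\re\langle A^2\rangle_c+2\big(\|A\varphi\|^2+\re\langle A\rangle^2\big)
\ge2\re\langle A^2\rangle_c\,.
\]
Summing these proves the second bound. \hfill$\square$

\medskip
For $h=\sum_j\lambda_jE_{C_j}$ we write $\EOF_\lambda$ in place of $\EOF_h$.

\medskip\noindent
{\em Proposition} 3\,: Let $\psi_\gamma$ be balanced for $C_j$, $\lambda_j$ and
$H$. Then every pure state $\varphi$, with spectator marginal $\sigma$,
satisfies
\begin{equation}
\sum_j\lambda_jE_{C_jC'_j}(\varphi)+\langle\varphi|\hat H|\varphi\rangle
\;\ge\;\sum_j\lambda_jE_{C_j}(\psi_\gamma)+\tr H\gamma+\EOF_\lambda(\sigma).
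\label{support}
\end{equation}
The last term refers to the cuts $C'_j$, and is absent if there are no
spectators.

\medskip\noindent
{\em Proof}\,: Call the left side $F(\varphi)$, and first let
$\varphi\in\cP_M$. Adding the bounds (\ref{key}) and using (\ref{bal}) gives
$\cD F\le0$ on unit vectors, and so on all of $\cP_M$. By (\ref{dynkin}),
$F(\varphi)\ge\Av F(\varphi_{\eta_0,z})$. On $\cP_M$ the function $F$ is
continuous and bounded by a multiple of the squared norm, so we may let
$\eta_0\to0$. Entanglement is additive on $\psi\otimes f(z)$, and
$\Av\|f(z)\|^2=1$. Therefore
\begin{equation}
F(\varphi)\ge\sum_j\lambda_jE_{C_j}(\psi)+\tr H\gamma
+\Av\sum_j\lambda_jE_{C'_j}(f(z)).
\label{end}
\end{equation}

For general $\varphi$ put $f(z)=\langle\psi|\exp(z\cdot e)|\varphi\rangle$, the
inner product being over the active modes. Apply (\ref{end}) to the normalised
projections of $\varphi$ on $\cP_M$. These converge to $\varphi$ in the energy
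norm, so the left side converges to $F(\varphi)$. Their polynomials converge
pointwise to $f$. By (\ref{L}), $E$ is nonnegative and lower semicontinuous, so
Fatou's lemma gives (\ref{end}) for $\varphi$. The vectors $f(z)$, normalised
and weighted by their squared norms, form an ensemble for $\sigma$. Hence the
last term of (\ref{end}) is at least $\EOF_\lambda(\sigma)$. \hfill$\square$

\medskip
For one cut and no spectators, (\ref{support}) is the supporting inequality that
Gao and Adesso derived from a relative-entropy bound~\cite{ga}. As in
Refs.~\cite{adesso,ga}, we use it by averaging over an ensemble.

\medskip\noindent
{\em Entanglement of Formation}\,:
Propositions 1 and 3 together yield the main result.

\medskip\noindent
{\em Proposition} 4\,: Let $\rho$ be an $n$-mode state, Gaussian or not, with
covariance matrix $V$, and let $\mu$ be any ensemble for $\rho$. There is a
pure $\gamma\le V$ such that (\ref{main}) holds for all cuts simultaneously.

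\medskip\noindent
{\em Proof}\,: A displacement factorises across every cut, so we may take
$\rho$ to have zero mean. Choose finitely many cuts $C_j$ and put
$s_j=\int E_{C_j}d\mu$, which is finite by concavity of the entropy. Apply
Proposition~1 with $\Theta(y)=\frac12\sum_j\max(y_j-s_j,0)^2$. It gives a pure
$\gamma_\epsilon<V_\epsilon$ which is balanced with weights
$\lambda_j=\max(E_{C_j}(\psi_{\gamma_\epsilon})-s_j,0)$. Averaging
(\ref{support}) over $\mu$ gives
\begin{equation}
\sum_j\lambda_j^2=\sum_j\lambda_j\,[E_{C_j}(\psi_{\gamma_\epsilon})-s_j]
\le\tr H(V-\gamma_\epsilon)\le2n\epsilon .
\label{avg}
\end{equation}
Any limit point $\gamma$ of $\gamma_\epsilon$ as $\epsilon\to0$ is therefore
pure, lies below $V$, and has $E_{C_j}(\psi_\gamma)\le s_j$ for all $j$.

For each cut, (\ref{main}) defines a closed subset of the compact set of pure
$\gamma\le V$. We have shown that any finitely many of these subsets have a
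common point. Hence all of them do. \hfill$\square$

\medskip\noindent
{\em Proposition} 5\,: Let $h$ be continuous, convex and nondecreasing in each
argument. For every Gaussian state,
\begin{equation}
\EOF_h(\rho_V)=G_h(V)\equiv\min_{\gamma\le V,\ \gamma\ {\rm pure}}
h\big(E_{C_1}(\psi_\gamma),\dots,E_{C_J}(\psi_\gamma)\big),
\label{eof}
\end{equation}
and every state with covariance matrix $V$ has $\EOF_h\ge G_h(V)$. Moreover,
let $\rho_{12}$ be any state of two groups of modes, with cuts $C_jC'_j$ and
weights $\lambda_j\ge0$, and let $V_1$ be the covariance matrix of the first
group. Then
\begin{equation}
\EOF_\lambda(\rho_{12})\ge G_\lambda(V_1)+\EOF_\lambda(\rho_2).
\label{super}
\end{equation}
In particular, $\EOF_\lambda(\rho_V\otimes\sigma)
=\EOF_\lambda(\rho_V)+\EOF_\lambda(\sigma)$ for every $\sigma$.

\medskip\noindent
{\em Proof}\,: For any ensemble, Jensen's inequality and Proposition~4 give
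$\int h\,d\mu\ge h(s_1,\dots,s_J)\ge G_h(V)$. For $\rho_V$ this value is
attained by displacing the minimising $\psi_\gamma$ with Gaussian noise of
covariance $V-\gamma$.

For (\ref{super}), take zero means and apply Proposition~1 to $V_1$ with
$\Theta(y)=\sum_j\lambda_jy_j$. Treat the second group as spectators and
average (\ref{end}) over an ensemble for $\rho_{12}$. The vectors $f(z)$ of all
its members together form an ensemble for $\rho_2$. Hence
\[
\EOF_\lambda(\rho_{12})\ge\sum_j\lambda_jE_{C_j}(\psi_{\gamma_\epsilon})
-2n\epsilon+\EOF_\lambda(\rho_2),
\]
and passing to a limit point as $\epsilon\to0$ gives (\ref{super}). For a
product state, product ensembles give the opposite inequality. \hfill$\square$

\medskip
Thus the Gaussian multipartite EOF of Ref.~\cite{onoe} equals the unrestricted
one, and also its regularisation. Inequality (\ref{super}) adds something even
for two parties. Theorem~1 of Ref.~\cite{ga} gives it with $G(V_2)$ as the last
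term, and $G(V_2)$ vanishes whenever the entanglement of $\rho_2$ is invisible
in its second moments. Here the partner may be any state, including a state of
qudits encoded in modes.

One special case has a closed form. Let each of $n\ge2$ parties hold one mode,
and let $h$ be half the sum of the single-mode entropies. Suppose that $V$ is
permutation invariant and has no $x$--$p$ correlations, as for noisy
continuous-variable GHZ states. Pass by an orthogonal transformation to the
centre-of-mass mode $(X_0,P_0)$, with variances $\xi_0,\pi_0$, and to $n-1$
relative modes $(X_i,P_i)$, each with variances $\xi_1,\pi_1$. Then
\begin{equation}
\EOF_h(\rho_V)=\frac n2\,g\Big(\frac{\nu-1}2\Big),\qquad
\nu^2=1+\frac{n-1}{n^2}\,\frac{(1-\delta)^2}{\delta},\qquad
\delta=\min\{1,\,4\xi_1\pi_0,\,4\xi_0\pi_1\}.
\label{ghz}
\end{equation}
For $n=2$ this is the formula of Ref.~\cite{giedke}.

To prove (\ref{ghz}), consider the pure state with variances $u/2,\,1/(2u)$ in
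the centre-of-mass mode and $v/2,\,1/(2v)$ in each relative mode. Its
covariance matrix $\gamma$ lies below $V$ when $1/(2\pi_0)\le u\le2\xi_0$ and
$1/(2\pi_1)\le v\le2\xi_1$. If $\delta=1$ these intervals meet, and $u=v$ gives
a product state. Otherwise we may assume $\delta=4\xi_1\pi_0$, exchanging $x$
and $p$ if necessary, and we take $u=1/(2\pi_0)$ and $v=2\xi_1=\delta u$. Each
party then has variances
\[
\sigma_x=\frac{u+(n-1)v}{2n},\qquad\sigma_p=\frac{1/u+(n-1)/v}{2n},
\qquad 4\sigma_x\sigma_p=\nu^2 .
\]
By (\ref{Q}), $\sum_jQ_{C_j}$ is a positive multiple of the pair part of
$\sum_j(x_j^2/\sigma_x+p_j^2/\sigma_p)$, and hence of
\[
\Big(\frac u{\sigma_x}-\frac1{u\sigma_p}\Big)(e_0^2+e_0^{\dagger2})
+\Big(\frac v{\sigma_x}-\frac1{v\sigma_p}\Big)
\sum_{i=1}^{n-1}(e_i^2+e_i^{\dagger2}),
\]
where $e_0=(X_0+iuP_0)/\sqrt{2u}$ and $e_i=(X_i+ivP_i)/\sqrt{2v}$. Since $v<u$,
the first coefficient is positive and the second is negative. So (\ref{bal})
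holds with $\hat H$ a positive combination of $P_0^2$ and
$\sum_{i\ge1}X_i^2$. For this $H$ we have $\tr H(V-\gamma)=0$, and averaging
(\ref{support}) shows that $\gamma$ is optimal.

\medskip\noindent
{\em Entropic EPR Correlation}\,:
Two cuts already strengthen the two-mode conjecture of Ref.~\cite{ivan}. For
$0<\theta<\pi/4$ put $\tanh r_\theta=\tan\theta$ and
\[
a_\theta=a\cosh r_\theta-b^\dagger\sinh r_\theta,\qquad
b_\theta=b\cosh r_\theta-a^\dagger\sinh r_\theta .
\]
The generalised EPR operator of Ref.~\cite{ivan} measures the energy of the
mode $b_\theta$:
\[
\hat\Lambda_\theta=(x_A\sin\theta-x_B\cos\theta)^2+(p_A\sin\theta+p_B\cos\theta)^2
=(2b_\theta^\dagger b_\theta+1)\cos2\theta .
\]
The conjecture, proved in Ref.~\cite{adesso}, says that for $r\le r_\theta$ the
state $\Psi_r$ minimises this energy among pure states of entanglement at most
$E_r$. We show that it minimises the entropy of that mode as well.

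\medskip\noindent
{\em Proposition} 6\,: Let $0\le r<r_\theta$. If a pure two-mode state has
entanglement at most $E_r$, then its mode $b_\theta$ has entropy at least
$E_{r_\theta-r}$. Equality holds for $\Psi_r$.

\medskip\noindent
{\em Proof}\,: Let $r>0$ and $r'=r_\theta-r$. Let $C_1$ be the cut $a|b$ and
$C_2$ the cut $a_\theta|b_\theta$. The annihilators (\ref{ee}) of $\Psi_r$
satisfy
\[
e=a_\theta\cosh r'+b_\theta^\dagger\sinh r',\qquad
e'=b_\theta\cosh r'+a_\theta^\dagger\sinh r' .
\]
So $\Psi_r$ is a squeezed vacuum of parameter $r'$ in the modes
$(a_\theta,-b_\theta)$, with annihilators $(e,-e')$. It is therefore balanced
for $H=0$, $\lambda_1=\kappa(\tanh r')$ and $\lambda_2=\kappa(\tanh r)$.
Proposition~3 gives
\[
\lambda_2\,[E_{C_2}(\varphi)-E_{r'}]\ge\lambda_1\,[E_r-E_{C_1}(\varphi)]\ge0 .
\]
The case $r=0$ follows by letting $r\to0$. \hfill$\square$

\medskip
The entropy of $b_\theta$ is at most
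$g(\langle b_\theta^\dagger b_\theta\rangle)$. Proposition~6 thus implies
$\langle\hat\Lambda_\theta\rangle\ge\cos2\theta\cosh2r'
=\cosh2r-\sin2\theta\sinh2r$, which is the original conjecture. Its end points
$r=r_\theta$ and $\theta=\pi/4$ follow by continuity in $\theta$.

\medskip\noindent
{\em Channels and Uncertainty Relations}\,:
Every Gaussian channel $\Phi$ can be realised by adjoining vacuum modes,
applying a Gaussian unitary and discarding some modes~\cite{caruso}. Its output
entropy $S(\Phi(\varphi))$ on a pure input is therefore the entanglement across
a cut.

\medskip\noindent
{\em Proposition} 7\,: Let $\mu$ be an ensemble on $k$ blocks of $n$ modes. Let
$V$ be the arithmetic mean of the $k$ single-block covariance matrices of its
average state. There is a pure $n$-mode $\gamma\le V$ such that
\begin{equation}
k\,S(\Phi(\psi_\gamma))\le\int S(\Phi^{\otimes k}(\varphi))\,d\mu
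\qquad\hbox{for every Gaussian channel }\Phi\hbox{ on }n\hbox{ modes}.
\label{chan}
\end{equation}

\noindent
{\em Proof}\,: First consider cuts $C_j$ of one block, repeated identically in
all blocks. In the proof of Proposition~4, let $ks_j$ be the average
entanglement across the repeated cut. Summing (\ref{bal}) over the blocks shows
that $\psi_{\gamma_\epsilon}^{\otimes k}$ is balanced for the repeated cuts and
$H\oplus\dots\oplus H$. Averaging (\ref{support}) and dividing by $k$ gives
(\ref{avg}) again, and the rest of that proof is unchanged.

Now take finitely many channels. Adjoin to each block enough vacuum modes to
realise each of them. We obtain a pure $\Gamma\le V\oplus I/2$ that satisfies
the bounds for the corresponding cuts. The added modes have no photons in
$\psi_\Gamma$, so $\Gamma=\gamma\oplus I/2$, and $\gamma$ satisfies
(\ref{chan}) for these channels. Compactness extends this to all channels, as
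before. \hfill$\square$

\medskip
By subadditivity, concavity and the maximum-entropy property of Gaussian
states, the average output of $\mu$ has entropy at most $kS(\Phi(\rho_V))$. Its
Holevo information per use is therefore at most
$S(\Phi(\rho_V))-S(\Phi(\psi_\gamma))$. So one Gaussian encoding, with no more
energy per use, does at least as well as $\mu$ on all Gaussian channels at once.

Quadrature measurements are a limiting case. Let $\mathsf h$ denote
differential entropy.

\medskip\noindent
{\em Proposition} 8\,: For every state $\rho$ with covariance matrix $V$ there
is a pure $\gamma\le V$ such that
$\mathsf h(Y)_\rho\ge\mathsf h(Y)_{\psi_\gamma}$ for every list $Y$ of linearly
independent commuting quadratures.

\medskip\noindent
{\em Proof}\,: Take $\gamma$ from Proposition~7, with $k=1$ and any ensemble
for $\rho$. By concavity, $S(\Phi(\psi_\gamma))\le S(\Phi(\rho))$ for all
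Gaussian $\Phi$. Let $Y$ have $l$ entries, and let $Z,Z'$ be independent
standard normal vectors in $\mathbb R^l$. Let $\Phi_t$ be the Gaussian channel
that measures $Y$ and prepares the $l$-mode coherent state with mean position
$tY$ and mean momentum $tZ$. Bounding the entropy of its output by the Wehrl
entropy~\cite{wehrl} gives, as $t\to\infty$,
\[
S(\Phi_t(\rho))\le2l\ln t+\mathsf h(Y+Z'/t)_\rho+\tfrac l2(1-\ln2\pi)+o(1).
\]
Let $\Sigma>0$ be the covariance matrix of $Y$ in $\psi_\gamma$. Then
$\Phi_t(\psi_\gamma)$ is Gaussian with covariance matrix
$(t^2\Sigma+I/2)\oplus(t^2+1/2)I$. Since $g(y-\frac12)=1+\ln y+o(1)$ for large
$y$,
\[
S(\Phi_t(\psi_\gamma))=2l\ln t+l+\tfrac12\ln\det\Sigma+o(1).
\]
Comparing the two gives
$\mathsf h(Y+Z'/t)_\rho\ge\mathsf h(Y)_{\psi_\gamma}-o(1)$. Finally,
$\limsup_t\mathsf h(Y+Z'/t)_\rho\le\mathsf h(Y)_\rho$, because the second
moments converge and the relative entropy to a fixed Gaussian is weakly lower
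semicontinuous. \hfill$\square$

\medskip
The infimum of any positive combination of quadrature entropies may therefore
be computed on pure Gaussian states. As an example, take one mode and
$x_\vartheta=x\cos\vartheta+p\sin\vartheta$. In a pure Gaussian state, twice
the variance of $x_\vartheta$ is
$|\cosh s+\zeta\exp(2i\vartheta)\sinh s|^2$ for some $s\ge0$ and $|\zeta|=1$.
Over the angles $\vartheta=j\pi/m$, with $m\ge2$, the product of these numbers
is at least $(\cosh^ms-\sinh^ms)^2\ge1$. Hence every finite-energy state obeys
\begin{equation}
\sum_{j=1}^m\mathsf h(x_{j\pi/m})\ge\frac m2\,(1+\ln\pi),
\end{equation}
with equality for the vacuum. For $m=2$ this is the relation of Beckner and of
Bia\l ynicki-Birula and Mycielski~\cite{bbm}. For general $m$ it is the
relation for equally spaced quadratures conjectured by Kechrimparis and
Weigert~\cite{kw}. The sharp constant for four quadratures was found recently
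in Ref.~\cite{four}.

We end with two limits of these results. The flow argument is for the von
Neumann entropy, and we make no claim about R\'enyi analogues of (\ref{main}).
Also, Proposition~5 needs $h$ to be convex. It covers weighted sums and the
maximum over cuts, but not measures that take the minimum over cuts inside the
average (\ref{roof}).

\begin{thebibliography}{99}
\bibitem{bdsw} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K.
Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{szalay} S. Szalay, Phys. Rev. A {\bf 92}, 042329 (2015).
\bibitem{wolf} M. M. Wolf, G. Giedke, O. Kr\"uger, R. F. Werner, and J. I.
Cirac, Phys. Rev. A {\bf 69}, 052320 (2004).
\bibitem{giedke} G. Giedke, M. M. Wolf, O. Kr\"uger, R. F. Werner, and J. I.
Cirac, Phys. Rev. Lett. {\bf 91}, 107901 (2003).
\bibitem{ivan} J. Solomon Ivan and R. Simon, {\em Entanglement of formation for
Gaussian states}, arXiv:0808.1658.
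\bibitem{marian} P. Marian and T. A. Marian, Phys. Rev. Lett. {\bf 101}, 220403
(2008).
\bibitem{adesso} G. Adesso, {\em Optimality of Gaussian entanglement of
formation}, arXiv:2608.01909.
\bibitem{ga} Y. Gao and G. Adesso, {\em Entanglement cost and classical
capacity of multimode Gaussian states and channels}, arXiv:2611.22915.
\bibitem{ga2} Y. Gao and G. Adesso, {\em Gaussian is all you need: R\'enyi
optimizers and optical channel simulation}, arXiv:2611.33955.
\bibitem{three} G. Giedke, B. Kraus, M. Lewenstein, and J. I. Cirac, Phys. Rev.
A {\bf 64}, 052303 (2001).
\bibitem{onoe} S. Onoe, S. Tserkis, A. P. Lund, and T. C. Ralph, Phys. Rev. A
{\bf 102}, 042408 (2020).
\bibitem{dpt} G. De Palma and D. Trevisan, {\em The generalized strong
subadditivity of the von Neumann entropy for bosonic quantum systems},
arXiv:2105.05627.
\bibitem{wehrl} A. Wehrl, Rev. Mod. Phys. {\bf 50}, 221 (1978); Rep. Math.
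Phys. {\bf 16}, 353 (1979).
\bibitem{botero} A. Botero and B. Reznik, Phys. Rev. A {\bf 67}, 052311 (2003).
\bibitem{wm} H. M. Wiseman and G. J. Milburn, {\em Quantum Measurement and
Control} (Cambridge University Press, 2010).
\bibitem{cll} E. A. Carlen, E. H. Lieb, and M. Loss, J. Geom. Anal. {\bf 14},
487 (2004).
\bibitem{caruso} F. Caruso, J. Eisert, V. Giovannetti, and A. S. Holevo, New J.
Phys. {\bf 10}, 083030 (2008).
\bibitem{bbm} W. Beckner, Ann. Math. {\bf 102}, 159 (1975); I.
Bia\l ynicki-Birula and J. Mycielski, Commun. Math. Phys. {\bf 44}, 129 (1975).
\bibitem{kw} S. Kechrimparis and S. Weigert, {\em Geometry of uncertainty
relations for linear combinations of position and momentum}, arXiv:1703.06563.
\bibitem{four} {\em Sharp entropic uncertainty relation for four quadratures},
arXiv:2612.16528.
\end{thebibliography}
\end{document}
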